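\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\et}{\boldsymbol{\eta}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uX}{\underline{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Cooperative Compute-and-Forward by Linear Hashing:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation rate claimed by Nokleby and Aazhang for Gaussian networks whose transmitters overhear one another. The claim cannot be proved at full strength, because it is false. We exhibit a four-transmitter network in which it promises $4$ bits per channel use, while the computation capacity is below $3.999$. We then give a short proof of two corrected statements. First, in every network the claimed rate is achievable up to a gap that is bounded in terms of the integer coefficients alone and vanishes as the resolution rates grow. Second, it is achievable with no gap once its multiple-access term, a minimum over subsets of users, is taken over integer sublattices instead. This recovers the original statement for two transmitters and in several other cases. The proof rounds Gaussian variables to integers and applies one random linear hash. It uses neither good high-dimensional lattices nor the compute-and-forward theorem.
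\end{abstract}

\section{Introduction}
A wireless receiver hears the sum of everything transmitted around it. {\em Compute-and-forward}, due to Nazer and Gastpar \cite{NG}, puts this sum to use. When the transmitters share a linear code, a receiver can decode a linear combination of their messages without decoding any single one. The transmitters also hear each other, and Nokleby and Aazhang \cite{NA} proposed to exploit this. In their scheme some transmitters decode all the messages and, one block later, beamform {\em resolution information} about the desired combinations. Their main theorem \cite[Theorem 3]{NA} states the resulting rate.\footnote{All references to \cite{NA} are to the arXiv version of March 2012.}

Our aim is a simple proof of that theorem. We fall short of its full statement, and necessarily so. The argument in \cite{NA} has each cooperating transmitter decode at the symmetric capacity of a multiple-access channel. The multiple-access coding theorem relies on independent codebooks, whereas these users share one lattice code. If two of them arrive with equal gains, the listener sees only the sum of their codewords, and many pairs of messages have the same sum. We show that no other code can rescue the statement: the claimed rate can exceed the computation capacity.

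Our main contribution is a short proof of what remains true. Each transmitter picks an integer sequence whose linear hash consists of a public dither followed by its message. Because the hash is linear, every symbol of the desired combination is a parity check on the corresponding sum of integer sequences. The cooperating transmitters forward some of these symbols, and each receiver finishes by Slepian--Wolf decoding. The integers are rounded Gaussian variables, and the rounding step is a free parameter. A coarse step gives the claimed rate up to an explicit gap. A fine step gives it exactly, subject to a corrected multiple-access term.

\subsection{Related work}
The argument of \cite{NA} rests on lattices that are simultaneously good for covering, quantization and coding \cite{ELZ}, on lattice decoding \cite{EZ}, and on the main theorem of \cite{NG}. Ordentlich and Erez \cite{OE} later simplified the existence proof for good nested lattices. We use none of these results. Beyond basic facts about entropy, we use only Shannon's random coding theorem for the Gaussian channel and, for one estimate in dimension less than the number of users, the existence of reduced bases \cite{LLL}.

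Computing sums with a common linear hash is the idea of K\"orner and Marton \cite{KM}. It was developed for general multiple-access channels by Padakandla and Pradhan \cite{PP} and by Lim {\em et al.} \cite{Lim1}. The closest work to our proof is that of Lim {\em et al.} \cite{Lim2}, who sort decoding errors by rank, and of Pastore {\em et al.} \cite{Pastore}, who carry the resulting rate regions to Gaussian channels by quantization. Our Lemma \ref{lem:sw} and our corrected multiple-access term are equal-rate forms of their ideas. We obtain the limits we need from a single mean-square inequality. Turning a source code into a channel code by sampling from a bin follows Yassaee, Aref and Gohari \cite{YAG}; see also \cite{MM}. Block Markov encoding is from \cite{CEG}, and the signaling structure and decoding order are those of \cite{NA}.

The tension between computation and multiple access is also known. Zhu, Lim and Gastpar \cite{ZLG} showed that codes good for decoding the real sum of the codewords cannot be used for multiple access over an equal-gain channel. Sen and Kim \cite{SK} studied multiple access with codes that share a linear structure. To refute \cite[Theorem 3]{NA} we need a bound for receivers that decode only a finite-field combination of {\em messages}, valid for all codes and all coefficients. We know of no earlier counterexample to, or correction of, that theorem.

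\subsection{Notation}
Bold letters denote column vectors and matrices, $\mb a_m$ is the $m$th column of $\mb A$, and $\circ$ is the entrywise product. We write $[x]^+=\max\{x,0\}$. Logarithms are binary, and $H(\cdot)$ and $h(\cdot)$ are discrete and differential entropy. An underlined letter such as $\uU$ collects one random variable per user, and $\uU_{(j)}$ omits user $j$. A subspace of $\mathbb R^q$ is {\em rational} if it is spanned by integer vectors. A minimum over the empty set is $+\infty$.

\subsection{Organization}
Section \ref{sect:prelim} recalls the model and the claim of \cite{NA}, and Section \ref{sect:results} states our results. Section \ref{sect:tools} proves three short lemmas on hashing and rounding. Section \ref{sect:proof} builds the code and derives its rate, and Section \ref{sect:conclusion} concludes. The Appendix contains the counterexample.

\section{Preliminaries}\label{sect:prelim}
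\subsection{System model}
There are $L\ge2$ transmitters and $M\le L$ receivers, operating over $T+1$ blocks of length $n$. Transmitter $l$ holds messages $\mb w_l(1),\dots,\mb w_l(T)\in\mathbb F_p^k$. All messages are independent and uniform, and as in \cite{NA} the prime $p$ tends to infinity with $n$. In block $t$ transmitter $l$ sends $\mb x_l(t)\in\mathbb R^n$ with $\norm{\mb x_l(t)}^2\le nP$. Receiver $m$ and transmitter $j$ observe
\begin{equation*}
\mb y_m(t)=\sum_l h_{lm}\mb x_l(t)+\mb n_m(t),\qquad
\mb z_j(t)=\sum_{l\ne j}g_{lj}\mb x_l(t)+\mb n'_j(t),
\end{equation*}
where all noise entries are independent standard Gaussians. The signal $\mb x_l(t)$ may depend on the messages of transmitter $l$ and on $\mb z_l(1),\dots,\mb z_l(t-1)$.

\subsection{Computation capacity}
Let $\mathcal A$ be the set of matrices in $\mathbb Z^{L\times M}$ that have rank $M$ and no zero row. Given $\mb A\in\mathcal A$, receiver $m$ wants $\mb f_m(t)=\sum_l a_{lm}\mb w_l(t)\bmod p$ for every $t$. A code has rate $Tk\log p/(n(T+1))$, and $P_e$ is the probability that some $\mb f_m(t)$ is decoded wrongly. A rate $R$ is {\em achievable} for $\mb A$ if, for each $\epsilon>0$, there are codes of rate above $R-\epsilon$ with $P_e\to0$ as $n\to\infty$. The {\em computation capacity} is the supremum of the achievable rates over all $\mb A\in\mathcal A$.

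\subsection{The claimed rate}
Fix a set $\mathcal B$ of cooperating transmitters and steering vectors $\mb v_0,\dots,\mb v_M\in\mathbb R^L$. We require $\sum_{m=0}^M v_{lm}^2\le1$ for all $l$, and $v_{lm}=0$ when $l\notin\mathcal B$ and $m\ge1$. The effective gains and noise powers are
\begin{equation*}
\gam_j=\sqrt P\,(g_{lj}v_{l0})_{l\ne j},\qquad
\et_m=\sqrt P\,\mb h_m\circ\mb v_0,\qquad
\sigma_m^2=1+P\sum_{m'\ne0,m}(\mb h_m^T\mb v_{m'})^2 .
\end{equation*}
Define the multiple-access, resolution and Nazer--Gastpar rates
\begin{align}
C_j&=\min_{\emptyset\ne S\subseteq\{1,\dots,L\}\setminus\{j\}}\frac1{2|S|}\log\Big(1+\sum_{l\in S}\gamma_{lj}^2\Big),\label{eqn:C}\\
r_m&=\frac12\log\Big(1+\frac{P(\mb h_m^T\mb v_m)^2}{\sigma_m^2+\norm{\et_m}^2}\Big),\\
s_m&=\frac12\log\frac{\sigma_m^2+\norm{\et_m}^2}{\norm{\mb a_m}^2(\sigma_m^2+\norm{\et_m}^2)-(\mb a_m^T\et_m)^2},\label{eqn:s}
\end{align}
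and put
\begin{equation}
R_c(\mb A)=\min\Big\{\min_{j\in\mathcal B}C_j,\ \min_{1\le m\le M}\big(r_m+[s_m]^+\big)\Big\}.
\end{equation}
Theorem 3 of \cite{NA} asserts that $\max_{\mb A\in\mathcal A}R_c(\mb A)$ is achievable. The numerator in (\ref{eqn:s}) is printed there as $\norm{P\mb h_m\circ\mb v_0}^2+\sigma_m^2-1$. The corollaries in \cite{NA} show that this is a misprint and that (\ref{eqn:s}) is intended. Our counterexample applies to both readings.

\section{Main Results}\label{sect:results}
\subsection{An upper bound}
We begin with the obstruction, which is proved in the Appendix.
\begin{theorem}\label{thm:false}
There is a network with $L=M=4$ whose computation capacity is less than $3.999$, although $R_c(\mb A)\ge4$ for some $\mb A\in\mathcal A$, some $\mathcal B$ and some admissible steering vectors.
\end{theorem}

\subsection{Achievable rates}
We correct the claim in two ways. For $j\in\mathcal B$ let
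\begin{equation}\label{eqn:D}
D_j=\inf_{\mb B}\frac1{2d}\log\det\big(\mb B^T(\mb I+\gam_j\gam_j^T)\mb B\big),
\end{equation}
where the infimum is over all $d\ge1$ and all $\mb B\in\mathbb Z^{(L-1)\times d}$ of rank $d$. If the columns of $\mb B$ are the unit vectors indexed by $S$, we obtain the corresponding term of (\ref{eqn:C}). Thus $0\le D_j\le C_j$.

\begin{theorem}\label{thm:main}
For every network, every $\mathcal B$, all admissible steering vectors and every $\mb A\in\mathcal A$, both of the following rates are achievable:
\begin{align}
&R_c(\mb A)-\Delta,\qquad\text{where }\Delta=\max_m\log\big(1+4\norm{\mb a_m}2^{-r_m}\big),\label{eqn:coarse}\\
&\min\Big\{\min_{j\in\mathcal B}D_j,\ \min_{1\le m\le M}\big(r_m+[s_m]^+\big)\Big\}.\label{eqn:fine}
\end{align}
\end{theorem}

For fixed $\mb A$, the gap $\Delta$ is bounded uniformly in the power and the channel gains, and it tends to zero as the resolution rates grow. The diversity-multiplexing analysis of \cite{NA} invokes the claim only with $M=1$ and $\mb a_1=(1,\dots,1)^T$. There the loss is at most $\log(1+4\sqrt L)$ bits.

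The rate (\ref{eqn:fine}) equals the claimed rate whenever every $D_j$ is at least $R_c(\mb A)$. This covers the following cases.

\begin{corollary}\label{cor:exact}
The rate $R_c(\mb A)$ itself is achievable if any of the following holds:
\begin{enumerate}
\item $L=2$ or $\mathcal B=\emptyset$;
\item $L\ge3$ and $R_c(\mb A)\le1/(2(L-2))$;
\item successive cancellation supports the rate $R_c(\mb A)$ at every $j\in\mathcal B$. That is, the entries of $\gam_j$ can be ordered so that $1+\gamma_{ij}^2/(1+\sum_{l<i}\gamma_{lj}^2)\ge2^{2R_c(\mb A)}$ for all $i$.
\end{enumerate}
\end{corollary}

\section{Hashing and Rounding}\label{sect:tools}
\subsection{Linear hashes}
Let $p\to\infty$ with $\log p=o(n)$. A {\em hash of rate $\rho$} is a uniformly random matrix $\mb F\in\mathbb F_p^{\kappa\times n}$ with $(\kappa/n)\log p\to\rho$. It acts on integer vectors after reduction modulo $p$. Suppose that an integer matrix $\mb E$ has $n$ rows, a bounded number of columns and bounded entries. Its minors are then bounded, so for large $n$ reduction preserves its rank, and
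\begin{equation}\label{eqn:collision}
\Pr\{\mb F\mb E=\mb 0\}=p^{-\kappa\operatorname{rank}\mb E}.
\end{equation}
In the next two lemmas the hash is independent of all other variables. The first is the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:uniform}
Let $U$ take finitely many integer values, and let $\mb u$ consist of $n$ independent copies of $U$. If $\mb F$ has rate less than $H(U)$, then the law $\pi_{\mb F}$ of $\mb F\mb u$ given $\mb F$ satisfies $\mathbb E\sum_{\mb s}|\pi_{\mb F}(\mb s)-p^{-\kappa}|\to0$.
\end{lemma}
\begin{IEEEproof}
Condition $\mb u$ on being a sequence of probability at most $2^{-n(H(U)-\epsilon)}$. By the law of large numbers this changes its law by $o(1)$ in total variation, and it leaves no atom larger than $\mu=2^{1-n(H(U)-\epsilon)}$. By (\ref{eqn:collision}), two independent samples now have the same hash with probability at most $\mu+p^{-\kappa}$. Hence $\mathbb E\sum_{\mb s}(\pi_{\mb F}(\mb s)-p^{-\kappa})^2\le\mu$. By Cauchy--Schwarz the sum of absolute values has mean at most $(p^\kappa\mu)^{1/2}$, which tends to zero for small $\epsilon$.
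\end{IEEEproof}

The second is the Slepian--Wolf theorem \cite{SW} for several sources that share a hash.

\begin{lemma}\label{lem:sw}
Let $\uU$ take finitely many values in $\mathbb Z^q$, and let the rows of $(\mb U,\mb y)$ be $n$ independent copies of $(\uU,Y)$. Let $\mb F$ have rate $\rho$, and suppose that
\begin{equation}\label{eqn:sw}
H(\uU\mid Y,\uU+V)<\rho\dim V\quad\text{for every rational subspace }V\ne0,
\end{equation}
where $\uU+V$ is the coset containing $\uU$. Then $\mb U$ can be recovered from $(\mb F,\mb F\mb U,\mb y)$ with error probability tending to zero. For $q=1$ the condition reads $H(U\mid Y)<\rho$.
\end{lemma}
\begin{IEEEproof}
Consider only the finitely many $V\ne0$ spanned by differences of values of $\uU$, and let $H_V$ be the left side of (\ref{eqn:sw}). Call a matrix $\mb U'$ with rows $u'_i$ {\em plausible} if, for each such $V$,
\begin{equation*}
\prod_{i=1}^n\Pr\{\uU=u'_i\mid Y=y_i,\ \uU\in u'_i+V\}\ge2^{-n(H_V+\epsilon)}.
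\end{equation*}
(A factor is zero if $u'_i$ is impossible given $y_i$.) By the law of large numbers, $\mb U$ is plausible with probability tending to one. The decoder outputs any plausible $\mb U'$ with $\mb F\mb U'=\mb F\mb U$.

If $\mb U'\ne\mb U$, the rows of $\mb U'-\mb U$ span one of our subspaces $V$. The cosets $u'_i+V$ are then those of the true rows, so for given $(\mb U,\mb y,V)$ the products above sum to at most one. Hence at most $2^{n(H_V+\epsilon)}$ such matrices are plausible. By (\ref{eqn:collision}) each has the right hash with probability $p^{-\kappa\dim V}$. For small $\epsilon$ the union bound tends to zero.
\end{IEEEproof}

\subsection{Rounded Gaussians}
Let $X$ be a standard Gaussian. A {\em rounding} of $X$ is an odd function $U$ of $X$, taking finitely many integer values, such that for some $\tau>0$
\begin{equation}\label{eqn:rounding}
\mathbb E(U-\tau X)^2\le\tfrac14,\qquad \sqrt{2\pi e}\,\tau\le2^{H(U)}.
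\end{equation}
There are roundings with $H(U)$ in any given open subinterval of $(0,\infty)$. To see this, first let $U$ be the integer nearest to $\tau X$. Its entropy is continuous in $\tau$, with limits $0$ and $\infty$ as $\tau\to0$ and $\tau\to\infty$. Both inequalities in (\ref{eqn:rounding}) are strict. For the second, note that $h(\tau X)=H(U)+h(\tau X\mid U)$, and that a nonuniform law on a unit interval has negative differential entropy. Clipping $U$ sufficiently far out changes its entropy and its mean-square error arbitrarily little.

All our entropy estimates come from the following form of the usual maximum-entropy bound for integer variables \cite{CT}.

\begin{lemma}\label{lem:entropy}
Let $(\uX,\uU)$ consist of $q$ independent copies of $(X,U)$, and let $\al\in\mathbb R^q$. Suppose that some function of an observation $O$ estimates $\al^T\uX$ with mean-square error $\delta^2$. If $\xi$ is integer-valued and $\xi-\al^T\uU$ is a function of $O$, then
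\begin{equation*}
H(\xi\mid O)\le\log\big(2^{H(U)}\delta+4\max\{1,\norm{\al}\}\big).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
The entries of $\uU-\tau\uX$ are independent and centered. By (\ref{eqn:rounding}) and the triangle inequality, some function $\hat\xi$ of $O$ therefore estimates $\xi$ with root-mean-square error at most $\tau\delta+\norm{\al}/2$. Let $\Theta$ be uniform on $[-\frac12,\frac12]$ and independent of everything else. The Gaussian law maximizes entropy for a given second moment, so
\begin{equation*}
H(\xi\mid O)=h(\xi+\Theta\mid O)\le h(\xi-\hat\xi+\Theta)\le\log\Big(\sqrt{2\pi e}\Big(\tau\delta+\frac{\norm{\al}}2+\frac1{\sqrt{12}}\Big)\Big).
\end{equation*}
Now use (\ref{eqn:rounding}) and $\sqrt{2\pi e}\,(1/2+1/\sqrt{12})<4$.
\end{IEEEproof}

\section{Cooperative Computation: The Code and Its Rate}\label{sect:proof}
We may assume that $\sum_m v_{lm}^2<1$ for all $l$. Indeed, multiply every steering vector by $\theta<1$ and let $\theta\to1$. The quantities $C_j,r_m,s_m$ are continuous in $\theta$. The quantity $D_j$ drops by at most $\log(1/\theta)$, because $\mb I+\theta^2\gam_j\gam_j^T\succeq\theta^2(\mb I+\gam_j\gam_j^T)$.

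Let $(\uX,\uU)$ consist of $L$ independent copies of a standard Gaussian $X$ and a rounding $U$. With $N$ an independent standard Gaussian, put
\begin{equation*}
Y_m=\et_m^T\uX+\sigma_mN,\qquad Z_j=\gam_j^T\uX_{(j)}+N.
\end{equation*}
We first analyze the code for an arbitrary rounding, and then choose the rounding.

\begin{lemma}\label{lem:code}
A rate $R>0$ is achievable for $\mb A$ if there is $\rho>0$ such that
\begin{enumerate}
\item[(i)] $R+\rho<H(U)$;
\item[(ii)] for each $m$, either $R<r_m$ or $H(\mb a_m^T\uU\mid Y_m)<\rho+r_m$;
\item[(iii)] for each $j\in\mathcal B$, either $H(U)<C_j$ or the pair $(\uU_{(j)},Z_j)$ satisfies (\ref{eqn:sw}).
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix $T$ and a small $\epsilon>0$, and set
\begin{equation*}
k=\Big\lfloor\frac{nR}{\log p}\Big\rfloor,\qquad
k_0=\Big\lfloor\frac{n\rho}{\log p}\Big\rfloor,\qquad
k_m=\min\Big\{k,\Big\lfloor\frac{n[r_m-\epsilon]^+}{\log p}\Big\rfloor\Big\}\quad(1\le m\le M).
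\end{equation*}
To make all blocks alike, put $\mb f_m(0)=\mb 0$ and use random dummy messages in block $T+1$.

{\bf Encoding:} Draw the following independently and reveal them to all terminals:
\begin{itemize}
\item one hash $\mb F$ with $k_0+k$ rows;
\item for each $l,t$, a uniform dither $\mb d_l(t)\in\mathbb F_p^{k_0}$;
\item for each $l,t$, a table that assigns to every length-$n$ sequence $\mb u$ of values of $U$ a word whose entries are drawn independently, the $i$th from the law of $X$ given $U=u_i$;
\item for each $m,t$, a codebook of $p^{k_m}$ words with independent standard Gaussian entries.
\end{itemize}
In block $t$, transmitter $l$ samples $\mb u_l(t)$ from the law of $n$ independent copies of $U$, conditioned on
\begin{equation}\label{eqn:bin}
\mb F\mb u_l(t)=\begin{pmatrix}\mb d_l(t)\\ \mb w_l(t)\end{pmatrix}.
\end{equation}
If there is no solution, it takes an arbitrary sequence. Let $\mb c_l(t)$ be the table entry of $\mb u_l(t)$. Let $\tilde{\mb c}_m(t)$ be the word of codebook $(m,t)$ indexed by the first $k_m$ symbols of $\mb f_m(t-1)$. The transmitter sends
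\begin{equation*}
\mb x_l(t)=\sqrt P\Big(v_{l0}\mb c_l(t)+\sum_{m=1}^Mv_{lm}\tilde{\mb c}_m(t)\Big),
\end{equation*}
or zero if this violates the power constraint. Only members of $\mathcal B$ need the words $\tilde{\mb c}_m(t)$, which they form from their decisions in block $t-1$.

{\bf Decoding:} Transmitter $j\in\mathcal B$ cancels the words $\tilde{\mb c}_m(t)$ from $\mb z_j(t)$, decodes the sequences $\mb u_l(t)$, and reads off the messages from (\ref{eqn:bin}).

Receiver $m$ decodes each $\tilde{\mb c}_m(t)$ from $\mb y_m(t)$, treating the rest as noise, and cancels it. It then knows the first $k_m$ symbols of every $\mb f_m(t)$. If $R<r_m$, then $k_m=k$ for small $\epsilon$, and the receiver is done. Otherwise it uses the identity
\begin{equation}\label{eqn:linear}
\mb F\sum_la_{lm}\mb u_l(t)=\begin{pmatrix}\sum_la_{lm}\mb d_l(t)\\ \mb f_m(t)\end{pmatrix}.
\end{equation}
It knows the first $k_0+k_m$ symbols on the right. From these and the residual signal of block $t$ it decodes $\sum_la_{lm}\mb u_l(t)$, and (\ref{eqn:linear}) gives all of $\mb f_m(t)$.

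{\bf Probability of error:} Consider an ideal experiment in which the sequences $\mb u_l(t)$ are drawn without conditioning, and (\ref{eqn:bin}) {\em defines} the dithers and messages. By (i) and Lemma \ref{lem:uniform}, applied $L(T+1)$ times, the joint law of the hash, dithers and messages changes by $o(1)$ in total variation. Given these, everything else has the same law in both experiments. It therefore suffices to analyze the ideal one.

By considering the first failure, we may analyze each step in a system where all earlier decisions are replaced by the true values and no signal is replaced by zero. Each block uses fresh tables and codebooks. Hence, given $\mb F$ and the earlier blocks, the pairs $(\mb u_l(t),\mb c_l(t))$ consist of independent copies of $(U,X)$, and the words $\tilde{\mb c}_m(t)$ are white Gaussian, independent of these pairs and of each other. In particular, the power constraints hold with probability tending to one. Three decoding steps remain.

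{\em Resolution words.} The word $\tilde{\mb c}_m(t)$ reaches receiver $m$ with power $P(\mb h_m^T\mb v_m)^2$. The rest of $\mb y_m(t)$ is white Gaussian noise of variance $\sigma_m^2+\norm{\et_m}^2$, independent of the codebook and the index. By Shannon's theorem \cite{CT}, a random Gaussian codebook of rate below $\frac12\log(1+\mathrm{SNR})=r_m$ has vanishing error probability. If $k_m=0$, there is nothing to decode.

{\em Integer sums.} Suppose $r_m\le R$. The residual signal at receiver $m$ consists of independent copies of $Y_m$. The first $k_0+k_m$ rows of $\mb F$ form a hash of rate at least $\rho+r_m-\epsilon$. By (ii), Lemma \ref{lem:sw} applies with $q=1$ when $\epsilon$ is small.

{\em Cooperating transmitters.} The residual signal $\mb z$ at transmitter $j$ consists of independent copies of $Z_j$. Under the second alternative in (iii), apply Lemma \ref{lem:sw} to the first $k_0$ rows of $\mb F$, whose outputs are the public dithers.

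Under the first alternative, ignore the hash and use the usual multiple-access threshold decoder. For a nonempty set $S$ of users other than $j$, let $\imath_S$ be the logarithm of the density of $\mb z$ given all $L-1$ words, divided by its density given the words outside $S$. Both densities are computed for white Gaussian inputs. The decoder seeks sequences $(\mb u'_l)_{l\ne j}$, each of probability at least $2^{-n(H(U)+\epsilon)}$, whose table entries satisfy
\begin{equation*}
\imath_S>n|S|(H(U)+2\epsilon)\quad\text{for all }S.
\end{equation*}
For the true words, $\imath_S$ is a sum of $n$ independent, identically distributed terms of mean at least $|S|C_j$. So for small $\epsilon$ the true sequences pass with probability tending to one.

Now consider candidates that are wrong exactly on $S$. Their table entries on $S$ are independent of the true words and the noise. By the lower bound on their probabilities, the union bound over these candidates is at most $2^{n|S|(H(U)+\epsilon)}$ times the average of its terms under the product law of $(\mb u'_l)_{l\in S}$. Under that average the words on $S$ are independent white Gaussian vectors, so $2^{\imath_S}$ has mean one. By Markov's inequality the average is at most $2^{-n|S|(H(U)+2\epsilon)}$. The union bound is thus at most $2^{-n\epsilon}$.

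We conclude that $P_e\to0$ on average in the actual experiment. There the random choices in the code, including the seeds used for sampling, are independent of the messages and the noise. We can therefore fix them without increasing $P_e$. The rate tends to $RT/(T+1)$, and $T$ is arbitrary.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The minimum mean-square error in estimating $\mb a_m^T\uX$ from $Y_m$ is
\begin{equation*}
\norm{\mb a_m}^2-\frac{(\mb a_m^T\et_m)^2}{\sigma_m^2+\norm{\et_m}^2}=2^{-2s_m}.
\end{equation*}
Since $\norm{\mb a_m}\ge1$, Lemma \ref{lem:entropy} gives
\begin{equation}\label{eqn:receiver}
H(\mb a_m^T\uU\mid Y_m)\le\log\big(2^{H(U)-s_m}+4\norm{\mb a_m}\big).
\end{equation}
In both cases below $0<R<R_c(\mb A)$. Receivers with $s_m\le0$ then have $R<r_m$, so we need to check (ii) only when $s_m>0$.

{\bf Coarse rounding:} Let $R$ be below (\ref{eqn:coarse}). Choose $\rho>\Delta$ and a rounding such that $R+\rho<H(U)<R_c(\mb A)$. Then (i) and the first alternative in (iii) hold. Since $H(U)-s_m<r_m$, the right side of (\ref{eqn:receiver}) is at most $r_m+\Delta$, which gives (ii).

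{\bf Fine rounding:} Let $R<R'$ both be below (\ref{eqn:fine}). Put $\rho=H(U)-R'$ and let $H(U)\to\infty$. Condition (i) holds. The right side of (\ref{eqn:receiver}) is $H(U)-s_m+o(1)$, so (ii) holds eventually. For (iii) it suffices to show that
\begin{equation}\label{eqn:transmitter}
H(\uU_{(j)}\mid Z_j,\uU_{(j)}+V)\le d\,\big(H(U)-D_j+o(1)\big)
\end{equation}
uniformly over rational subspaces $V$ of dimension $d\ge1$.

Let $\mb Q=\mb I+\gam_j\gam_j^T$, so that $\uX_{(j)}$ has covariance $\mb Q^{-1}$ given $Z_j$. Every Euclidean lattice has a basis whose Gram--Schmidt lengths satisfy $\ell_{i+1}^2\ge\ell_i^2/2$ \cite[Section 1]{LLL}. Take such a basis $\mb b_1,\dots,\mb b_d$ of $V\cap\mathbb Z^{L-1}$ for the inner product defined by $\mb Q$, with Gram--Schmidt vectors $\mb b_i^*$. Since $\mb Q\succeq\mb I$, we have $\ell_1\ge1$. Together with (\ref{eqn:D}), this gives
\begin{equation}\label{eqn:lengths}
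\ell_i\ge2^{-L},\qquad \ell_1\cdots\ell_d\ge2^{dD_j}.
\end{equation}

Write $\uU_{(j)}=\mb b_0+\sum_i\xi_i\mb b_i$, where $\mb b_0$ is an integer representative determined by the coset and the $\xi_i$ are integers. Put $\al_i=\mb Q\mb b_i^*/\ell_i^2$. Then $\al_i^T\mb b_i=1$ and $\al_i^T\mb b_1=\dots=\al_i^T\mb b_{i-1}=0$. Hence $\xi_i-\al_i^T\uU_{(j)}$ is a function of $O_i=(Z_j,\mb b_0,\xi_{i+1},\dots,\xi_d)$.

From $Z_j$ we can estimate $\al_i^T\uX_{(j)}$ with mean-square error $\al_i^T\mb Q^{-1}\al_i=\ell_i^{-2}$. Also $\norm{\al_i}^2\le(1+\norm{\gam_j}^2)/\ell_i^2$, which is bounded uniformly in $V$. The chain rule, Lemma \ref{lem:entropy} and (\ref{eqn:lengths}) show that the left side of (\ref{eqn:transmitter}) is
\begin{align*}
\sum_{i=1}^dH(\xi_i\mid O_i)&\le dH(U)+\log\prod_{i=1}^d\big(\ell_i^{-1}+o(1)\big)\\
&\le dH(U)+\log\big(2^{-dD_j}+o(1)\big),
\end{align*}
uniformly in $V$. This proves (\ref{eqn:transmitter}).
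\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:exact}]
We show that $D_j\ge R_c(\mb A)$ for each $j\in\mathcal B$. Let $\mb B$ be as in (\ref{eqn:D}) and $\mb Q$ as above. If $\mb B$ has exactly $d$ nonzero rows, indexed by $S$, then $\det(\mb B^T\mb Q\mb B)\ge1+\sum_{l\in S}\gamma_{lj}^2\ge2^{2dC_j}$. Otherwise $d\le L-2$ and $\mb B$ has at least two nonzero $d\times d$ minors. The Cauchy--Binet formula then gives $\det(\mb B^T\mb Q\mb B)\ge\det(\mb B^T\mb B)\ge2$. This settles the first two cases.

In the third case, write $\mb Q=\mb K^T\mb K$ with $\mb K$ upper triangular. The squared diagonal entries of $\mb K$ are the ratios of consecutive leading minors of $\mb Q$, and by hypothesis they are at least $2^{2R_c(\mb A)}$. After unimodular column operations, the last nonzero entries of the columns of $\mb B$ lie in distinct rows, in increasing order. These rows of $\mb K\mb B$ form a triangular matrix whose determinant is at least $2^{dR_c(\mb A)}$ in absolute value. Apply Cauchy--Binet again.
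\end{IEEEproof}

\section{Conclusion}\label{sect:conclusion}
The cooperative computation rate of \cite{NA} is not achievable in general. It is achievable up to the gap $\Delta$, and it is achievable exactly once $C_j$ is replaced by $D_j$. Both facts come from one code, in which the resolution information supplies additional rows of a linear hash. Our counterexample has four transmitters and four receivers. We have not determined whether the uncorrected statement always holds with three transmitters, or with a single receiver.

\appendix[Proof of the Upper Bound]
\begin{IEEEproof}[Proof of Theorem \ref{thm:false}]
Let $P=1$, $g^2=2^{15}$ and $\Gamma=10^7$. Transmitters 1 and 2 hear only noise. The other observations are
\begin{align*}
\mb y_1&=16(\mb x_1+\mb x_2)+\mb n_1, & \mb z_3&=g(\mb x_1+\mb x_2)+\Gamma\mb x_4+\mb n'_3,\\
\mb y_2&=\Gamma\mb x_3+\mb n_2, & \mb z_4&=g(\mb x_1+\mb x_2)+\Gamma\mb x_3+\mb n'_4,\\
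\mb y_m&=\Gamma(\mb x_3+\mb x_4)+\mb n_m\quad(m=3,4).
\end{align*}

{\bf The claimed rate:} Take $\mathcal B=\{3,4\}$ and
\begin{equation*}
\mb v_0=\begin{pmatrix}1\\1\\1/50\\1/1000\end{pmatrix},\quad
\mb v_2=\begin{pmatrix}0\\0\\1/2\\-1/2\end{pmatrix},\quad
\mb v_1=\mb v_3=\mb v_4=\mb 0,\quad
\mb A=\begin{pmatrix}1&1&0&0\\1&0&0&0\\0&0&1&20\\0&0&0&1\end{pmatrix}.
\end{equation*}
Then every $\sigma_m^2$ equals $1$, and
\begin{equation*}
2^{2s_1}=\frac{513}2,\qquad 2^{2r_2}>625,\qquad
2^{2s_3}=\frac{1+401\cdot10^8}{1+10^8},\qquad
2^{2s_4}=\frac{1+401\cdot10^8}{401}.
\end{equation*}
All four are at least $2^8$. This remains true for the formula as printed in \cite{NA}, which lowers the three numerators by one. The squared entries of $\gam_3$, and likewise of $\gam_4$, are $2^{15}$, $2^{15}$ and a number at least $10^8>2^{24}$. Hence $C_3,C_4>4$, and $R_c(\mb A)\ge4$.

{\bf Consequences of reliable decoding:} Now take any $\mb A\in\mathcal A$ and any sequence of codes with $P_e\to0$. For large $n$, the matrix $\mb A$ is invertible modulo $p$. Let $R$ be the rate of the code and $\nu=n(T+1)$ its total length. From here on, each vector includes all blocks.

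Fix the noise heard by transmitters 1 and 2 at values that do not increase $P_e$. Then $\mb x_1$ and $\mb x_2$ are functions of $\mb w_1$ and $\mb w_2$, respectively. Put $W=(\mb w_1,\mb w_2)$ and $\mb x=\mb x_1+\mb x_2$. If $\mb f_1$ involved $\mb w_3$ or $\mb w_4$, it would be uniform and independent of $\mb y_1$, and could not be decoded. So $\mb f_1$ is a function of $W$. By symmetry we may assume $a_{11}\ne0\bmod p$. Then $\mb f_1$ has entropy $\nu R$ and is independent of $\mb w_2$.

Consider an observer who knows $\mb w_3$, $\mb w_4$ and the two signals $g\mb x+\mb n'_3$ and $g\mb x+\mb n'_4$. It can compute $\mb x_3$ and $\mb x_4$ block by block, and so simulate receivers 2, 3 and 4. Since $g>16$, it can also simulate receiver 1 by scaling one of its signals and adding noise. Each simulated output has the correct joint law with the messages. The observer therefore recovers all four functions, and hence $W$, with error probability at most $4P_e$.

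Let $\mb o_1,\dots,\mb o_{512}$ be observations of $\sqrt{128}\,\mb x$ in independent standard Gaussian noises. For any group of them, the sum is a sufficient statistic for $W$. Thus $\mb y_1$ is equivalent to $(\mb o_1,\mb o_2)$, and the observer's two signals are equivalent to all $512$. The messages $\mb w_3,\mb w_4$ are independent of $W$ and these signals. With $\varepsilon=1+8P_e\nu R$, Fano's inequality gives
\begin{equation}\label{eqn:fano}
H(\mb f_1\mid\mb o_1,\mb o_2)\le\varepsilon,\qquad
I(W;\mb o_1,\dots,\mb o_{512})\ge2\nu R-\varepsilon.
\end{equation}

{\bf The capacity bound:} The Gaussian maximum-entropy bound yields
\begin{align*}
I(W;\mb o_1,\mb o_2)&\le\tfrac\nu2\log513,\\
I(\mb f_1;\mb o_1)\le I(\mb w_1;\mb o_1\mid\mb w_2)&\le\tfrac\nu2\log129,\\
I(W;\mb o_2\mid\mb o_1)\le h(\mb o_2-\mb o_1)-h(\mb o_2\mid W)&=\tfrac\nu2.
\end{align*}
The first line uses the independence of $\mb x_1$ and $\mb x_2$, which bounds the total variance of $\mb x$ by $2\nu$. The second uses the independence of $\mb f_1$ and $\mb w_2$. The last two lines and (\ref{eqn:fano}) give
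\begin{align*}
J:=I(W;\mb o_2\mid\mb o_1,\mb f_1)
&=I(W;\mb o_2\mid\mb o_1)+I(\mb f_1;\mb o_1)-I(\mb f_1;\mb o_1,\mb o_2)\\
&\le\tfrac\nu2\log258-\nu R+\varepsilon.
\end{align*}
So when $R$ is close to $4$, the second observation reveals almost nothing beyond $\mb f_1$. Later observations reveal no more. They are independent and identically distributed given $W$, and conditioning reduces entropy, so $I(W;\mb o_i\mid\mb o_1,\dots,\mb o_{i-1},\mb f_1)\le J$ for $i\ge3$. By (\ref{eqn:fano}) and the chain rule,
\begin{equation*}
2\nu R-\varepsilon\le I(W;\mb o_1,\mb o_2)+H(\mb f_1\mid\mb o_1,\mb o_2)+510J.
\end{equation*}
Substituting the bounds above and dividing by $\nu$, we obtain
\begin{equation*}
512\big((1-8P_e)R-1/\nu\big)\le\tfrac12\log513+255\log258<2047.4.
\end{equation*}
Letting $n\to\infty$ shows that every achievable rate, for every $\mb A\in\mathcal A$, is at most $2047.4/512<3.999$.
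\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' {\em IEEE Trans. Inf. Theory}, vol. 57, no. 10, 2011.
\bibitem{NA} M. Nokleby and B. Aazhang, ``Cooperative compute-and-forward,'' arXiv:1203.0695, 2012.
\bibitem{ELZ} U. Erez, S. Litsyn, and R. Zamir, ``Lattices which are good for (almost) everything,'' {\em IEEE Trans. Inf. Theory}, vol. 51, no. 10, 2005.
\bibitem{EZ} U. Erez and R. Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' {\em IEEE Trans. Inf. Theory}, vol. 50, no. 10, 2004.
\bibitem{OE} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' arXiv:1209.5083, 2012.
\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz, ``Factoring polynomials with rational coefficients,'' {\em Math. Ann.}, vol. 261, 1982.
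\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' {\em IEEE Trans. Inf. Theory}, vol. 25, no. 2, 1979.
\bibitem{PP} A. Padakandla and S. S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' arXiv:1301.5684, 2013.
\bibitem{Lim1} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``A joint typicality approach to algebraic network information theory,'' arXiv:1606.09548, 2016.
\bibitem{Lim2} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv:1901.03274, 2019.
\bibitem{Pastore} A. Pastore, S. H. Lim, C. Feng, B. Nazer, and M. Gastpar, ``A unified discretization approach to compute--forward: From discrete to continuous inputs,'' arXiv:2110.00132, 2021.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' arXiv:1203.0730, 2012.
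\bibitem{MM} J. Muramatsu and S. Miyake, ``Construction of Slepian--Wolf source code and broadcast channel code based on hash property,'' arXiv:1006.5271, 2010.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' {\em IEEE Trans. Inf. Theory}, vol. 25, no. 5, 1979.
\bibitem{ZLG} J. Zhu, S. H. Lim, and M. Gastpar, ``Communication versus computation: Duality for multiple access channels and source coding,'' arXiv:1707.08621, 2017.
\bibitem{SK} P. Sen and Y.-H. Kim, ``Homologous codes for multiple access channels,'' arXiv:1801.07695, 2018.
\bibitem{ILL} R. Impagliazzo, L. A. Levin, and M. Luby, ``Pseudo-random generation from one-way functions,'' in {\em Proc. ACM Symp. Theory of Computing}, 1989.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' {\em IEEE Trans. Inf. Theory}, vol. 19, no. 4, 1973.
\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed. Wiley, 2006.
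\end{thebibliography}

\end{document}
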